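# A short proof of the minimax-regret theorem for first-price auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Mouchtaki found, for every value distribution, a bidding strategy that minimizes worst-case regret in a first-price auction. It is defined by a differential equation whose right-hand side can be discontinuous and singular, and solving that equation is the main difficulty in their proof. We give a short proof of their full theorem. The condition that regret be constant is a fixed-point equation for a map that contracts distances by the factor 1/2, whatever the value distribution. The differential equation follows from the fixed-point equation. We also show that the optimal strategy is unique.

## 1. The theorem

A buyer has a value $V\in[0,1]$ with distribution function $F$. A *strategy* $s$ is a Markov kernel that assigns to each value a random bid $B\in[0,1]$. The highest competing bid $h\in[0,1]$ is independent of $(V,B)$ and has an unknown distribution function $H$. The buyer's expected utility is

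$$U(s,H)=\mathbb E\big[(V-B)\mathbf 1\{B\ge h\}\big]=\mathbb E\big[(V-B)H(B)\big].$$

Her regrets against an oracle that knows $h$, and against one that knows only $H$, are

$$R(s,H)=\mathbb E(V-h)^+-U(s,H),\qquad \operatorname{Reg}(s,H)=\sup_{s'}U(s',H)-U(s,H).$$

We write $\delta_h$ for the point mass at $h$. The quantile function of $F$ is

$$v(t)=\min\{x\in[0,1]:F(x)\ge t\}.$$

A continuous increasing function $Q:[0,1]\to[0,1]$ defines the *quantile strategy* $s_Q$: at value $x$, draw $t$ uniformly from $[F(x-),F(x)]$ and bid $Q(t)$. This bid is a measurable function of $x$ and an independent uniform variable, so $s_Q$ is a kernel. If $x$ is not an atom of $F$, the bid is deterministic and equals $Q(F(x))$.

**Theorem** (Kumar and Mouchtaki [KM, §4.4]). *Let $F$ be any distribution on $[0,1]$ with $F(0)=0$.*

**(a)** *There is a strictly increasing Lipschitz function $Q:[0,1]\to[0,1]$ such that $Q(0)=0$, $\;0<Q<v$ on $(0,1]$, and*

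$$Q'(y)=\frac{v(y)-Q(y)}{1-F(Q(y))}\quad\text{for almost every }y. \tag{1}$$

**(b)** *The formula*

$$H^*(b)=\exp\Big(-\int_{Q^{-1}(b)}^1\frac{dt}{1-F(Q(t))}\Big)$$

*defines a distribution on $[0,Q(1)]$. With $r=\int_0^1Q$, we have*

$$R(s_Q,H)\le R(s_Q,H^*)=r\le R(s,H^*)\quad\text{for all }s\text{ and }H.$$

*In particular, $\inf_s\sup_H R(s,H)=r$, and $s_Q$ attains the infimum.*

**(c)** *Also $\inf_s\sup_H\operatorname{Reg}(s,H)=\int\operatorname{Reg}(s_Q,\delta_h)\,dH^*(h)=r$, and $s_Q$ attains the infimum.*

Parts (a) and (b) are the main theorem of [KM], which asks only that $Q$ be absolutely continuous. Part (c) is its corollary for the second benchmark. The distribution $F$ may have atoms, gaps in its support, and a singular part. An atom at zero is treated in Section 4.

## 2. Previous work and what is new

For a deterministic value, the problem is equivalent to minimax-regret pricing, solved by Bergemann and Schlag [BS]. Kasberger and Schlag [KS] study minimax bids for a fixed value. The theorem for general $F$ is due to [KM], and theirs is the only proof I know.

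To solve (1), they truncate its right-hand side at an implicitly defined level and apply an existence theorem for discontinuous differential equations [BB, BSc]. To remove the truncation, they solve a sequence of auxiliary equations, prove a comparison inequality, and pass to the limit. A separate argument shows that the regret of $s_Q$ is constant on its range of bids. For (c), they use semicontinuity in the weak topology, Berge's maximum theorem, and Bauer's maximum principle.

The new proof starts from the equation

$$\mathbb E\min\{V,Q(y)\}=\int_0^y\big(v(t)-Q(t)\big)\,dt\qquad(0\le y\le1). \tag{$\star$}$$

This says that raising the competing bid from $0$ to $Q(y)$ costs the oracle (left side) exactly what it costs the buyer (right side). The simplifications are as follows.

- Equation $(\star)$ is solved by a single contraction estimate on the set $0\le Q\le v$. No truncation, comparison equation, or existence theorem for differential equations is needed.
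- The properties in (a) and the constancy of regret are read off from $(\star)$.
- Part (c) follows from a pointwise inequality, with no topology.

Beyond elementary integration theory, the only tool is Banach's fixed-point theorem: a contraction of a nonempty complete metric space has a unique fixed point. The uniqueness and convergence statements in Section 4 do not appear in [KM].

Quantile strategies, equation (1), and the formula for $H^*$ come from [KM]. Step 4 below condenses their best-response calculation, and inequality (3) also appears in their proof. Weighting a norm to obtain a contraction is a classical device of Bielecki [Bi]. Fact (2) is the standard distributional transform; see [Rü].

## 3. The proof

**Quantiles.** The function $v$ is nondecreasing, and $v(t)\le x$ if and only if $t\le F(x)$. Hence $v>0$ on $(0,1]$, $\;F<1$ on $[0,v(1))$, and $v(T)$ has law $F$ when $T$ is uniform on $[0,1]$.

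The same equivalence shows that $\{t:v(t)=x\}$ contains $(F(x-),F(x)]$ and is contained in $[F(x-),F(x)]$. So, given $v(T)=x$, the variable $T$ is uniform on this interval, which is a single point unless $x$ is one of the countably many atoms. This is exactly how $s_Q$ draws its quantile. Therefore

$$\text{under }s_Q,\text{ the pair }(V,B)\text{ has the law of }(v(T),Q(T)). \tag{2}$$

### Step 1. Solving $(\star)$

Put

$$\varphi(x)=\mathbb E\min\{V,x\}=\int_0^x(1-F)=\int_0^1\min\{v(t),x\}\,dt.$$

On $[0,v(1)]$ this function is continuous and strictly increasing, with $\varphi(0)=0$. Let $\varphi^{-1}$ be its inverse there. Fix $y\in[0,1]$. In the last integral, the quantiles $t\le y$ give

$$\varphi(v(y))\ge\int_0^y v, \tag{3}$$

and the quantiles $t\ge y$ give

$$\varphi(x')-\varphi(x)\ge(1-y)(x'-x)\qquad\text{for }0\le x\le x'\le v(y). \tag{4}$$

Let $K=\{q:0\le q\le v\text{ a.e.}\}$. This is a nonempty closed subset of the weighted $L^1$ space with norm

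$$\|q\|=\int_0^1(1-y)^2|q(y)|\,dy.$$

For $q\in K$, define

$$(Aq)(y)=\varphi^{-1}\Big(\int_0^y(v-q)\Big).$$

By (3), the inner integral lies in $[0,\varphi(v(y))]$. So $Aq$ is well defined, continuous and nondecreasing, and $0\le Aq\le v$ everywhere. In particular, $A$ maps $K$ into $K$.

For $p,q\in K$, inequality (4) gives $(1-y)\,|Ap(y)-Aq(y)|\le\int_0^y|p-q|$. Multiply by $1-y$, integrate, and exchange the order of integration:

$$\|Ap-Aq\|\le\int_0^1|p(t)-q(t)|\int_t^1(1-y)\,dy\,dt=\tfrac12\|p-q\|.$$

Thus $A$ has a unique fixed point in $K$. Its continuous representative $Q=AQ$ is nondecreasing and satisfies $Q(0)=0$, $\;0\le Q\le v$, and $(\star)$ at every point.

### Step 2. Proof of (a)

Let $y>0$. If $Q(y)=0$, then $Q$ vanishes on $[0,y]$, and $(\star)$ gives $\int_0^yv=0$, which is false. So $Q>0$ on $(0,1]$. Now $(\star)$ and (3) give

$$\varphi(Q(y))<\int_0^yv\le\varphi(v(y)),$$

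so $Q(y)<v(y)$. The integrand in $(\star)$ is therefore positive, and $Q$ is strictly increasing.

Since $Q(1)<v(1)$, the number $c=1-F(Q(1))$ is positive. The function $\varphi$ has slope at least $c$ on $[0,Q(1)]$, and the right side of $(\star)$ is $1$-Lipschitz. Hence $Q$ is $(1/c)$-Lipschitz.

Finally, $\varphi'=1-F$ outside a countable set, and the preimage of that set under the injective map $Q$ is countable. So the chain rule applies to $\varphi\circ Q$ almost everywhere, and differentiating $(\star)$ gives (1).

### Step 3. The regret of $s_Q$ is at most $r$

We have $\mathbb E(V-h)^+=\int_0^1v-\varphi(h)$ for each fixed $h$. Every $h\in[0,Q(1)]$ equals $Q(y)$ for some $y$, and the bid $Q(T)$ wins against it exactly when $T\ge y$. By (2) and $(\star)$,

$$R(s_Q,\delta_h)=\int_0^1v-\int_0^y(v-Q)-\int_y^1(v-Q)=r.$$

For $h\ge Q(1)$, the buyer earns zero, so her regret is $\mathbb E(V-h)^+$. This is nonincreasing in $h$ and equals $r$ at $h=Q(1)$. Averaging over $h$ gives

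$$R(s_Q,H)\le r\ \text{ for all }H,\quad\text{with equality if }H\text{ is supported on }[0,Q(1)]. \tag{5}$$

### Step 4. No strategy does better against $H^*$

Put

$$G(y)=H^*(Q(y))=\exp\Big(-\int_y^1\frac{dt}{1-F(Q(t))}\Big).$$

The integrand lies in $[1,1/c]$, so $G$ is positive, strictly increasing and Lipschitz, with $G(1)=1$. Hence $H^*$, extended by $1$ above $Q(1)$, is a distribution function. It has an atom at $0$.

Almost everywhere $G=(1-F(Q))\,G'$, so (1) gives $Q'G=(v-Q)G'$. Against $H^*$, a buyer with value $x$ who bids $Q(y)$ earns $(x-Q(y))G(y)$. This is Lipschitz in $y$, and

$$\frac{d}{dy}\Big[(x-Q(y))G(y)\Big]=(x-v(y))\,G'(y)\quad\text{a.e.} \tag{6}$$

For $x=v(t)$, the derivative is nonnegative when $y<t$ and nonpositive when $y>t$. Bids above $Q(1)$ are strictly worse than $Q(1)$, which already wins surely. So $Q(t)$ is a best bid at value $v(t)$.

By (2), $s_Q$ almost surely makes a best bid. Thus $U(s,H^*)\le U(s_Q,H^*)$, or equivalently $R(s,H^*)\ge R(s_Q,H^*)$, for every $s$. Together with (5), this proves (b).

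### Step 5. Proof of (c)

We always have $(x-b)\mathbf 1\{b\ge h\}\le(x-h)^+$, with equality for $b=\min\{x,h\}$. Hence $\operatorname{Reg}(s,H)\le R(s,H)$, with equality when $H$ is a point mass. Since $R(s,H)$ is an average of the numbers $R(s,\delta_h)$, every strategy $s$ satisfies

$$\sup_H\operatorname{Reg}(s,H)=\sup_hR(s,\delta_h)=\sup_HR(s,H). \tag{7}$$

Part (c) now follows from (b). ∎

## 4. Complements

Nothing in this section is needed for the proof above.

**Evaluating a strategy.** Identity (7) holds for every $F$ and every $s$. It contains the evaluation theorem of [KM, §3], and removes the hypothesis there that the bid distribution be absolutely continuous.

**An atom at zero.** As noted in [KM], the assumption $F(0)=0$ is harmless. Write $F=a\delta_0+(1-a)F_+$ with $a<1$ and $F_+(0)=0$. Indicating the value distribution by a subscript,

$$R_F=aR_{\delta_0}+(1-a)R_{F_+}.$$

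The first term is nonnegative, and it vanishes for strategies that bid $0$ at value $0$. The strategy $s_Q$ built from $F_+$ does so. It is therefore optimal for $F$, with worst-case regret $(1-a)r$. If $F=\delta_0$, bidding $0$ has no regret.

**Computing $Q$.** The iterates $q_0=0$, $q_{n+1}=Aq_n$ satisfy $\|q_n-Q\|\le2^{-n}/3$ for every $F$. Since $A$ reverses order, they also give the pointwise bounds $q_{2n}\le Q\le q_{2n+1}$.

**Example.** For $F=\delta_1$, equation $(\star)$ reads $Q(y)=\int_0^y(1-Q)$. Then $Q(y)=1-e^{-y}$, $\;H^*(b)=1/(e(1-b))$, and $r=1/e$, in agreement with [BS].

**Proposition (uniqueness).** *Let $F(0)=0$. The function $Q$ in (a) is unique, even if "Lipschitz" is weakened to "absolutely continuous". Every minimax-optimal strategy, for either benchmark, agrees with $s_Q$ at $F$-almost every value.*

*Proof.* If $\tilde Q$ is another such function, then $\varphi\circ\tilde Q$ is absolutely continuous, with derivative $v-\tilde Q$ almost everywhere by the chain rule of Step 2. So $\tilde Q$ is a fixed point of $A$ in $K$, and $\tilde Q=Q$.

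Now let $s$ be optimal, with value–bid pair $(V,B)$. By (7), $R(s,\delta_h)\le r$ for all $h$. By (b), $R(s,H^*)\ge r$. Hence $s$ is a best response to $H^*$, and $R(s,\delta_h)=r$ for $H^*$-almost every $h$.

Since $G'>0$ almost everywhere, (6) shows that a best response almost surely has the form $B=Q(Y)$, where $v(t)\le V$ for $t<Y$ and $v(t)\ge V$ for $t>Y$. Two facts follow. First, $V=v(Y)$ unless $Y$ lies in the countable set consisting of $0$, $1$ and the discontinuities of $v$. Second, $V\ge v(Y)$ by left-continuity of $v$, so (a) and $F(0)=0$ give $V>B$ almost surely.

As $H^*$ is strictly increasing on $[0,Q(1)]$ and has an atom at $0$, the equality $R(s,\delta_{Q(y)})=r=R(s_Q,\delta_{Q(y)})$ holds for a dense set of $y$ that includes $0$. For these $y$,

$$\mathbb E\big[(V-B)\mathbf 1\{Y\ge y\}\big]=\int_y^1(v-Q).$$

So the measure $m(E)=\mathbb E[(V-B)\mathbf 1\{Y\in E\}]$ equals $(v-Q)\,dt$. Since $V>B$, the variable $Y$ has no atoms, and hence $V=v(Y)$ almost surely. Then $m$ also has density $v-Q$ with respect to the law of $Y$. This density is positive on $(0,1]$, so $Y$ is uniform. By (2), $s$ and $s_Q$ induce the same law of $(V,B)$, which proves the claim. ∎

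## References

[BB] D. C. Biles and P. A. Binding, On Carathéodory's conditions for the initial value problem, *Proc. Amer. Math. Soc.* 125 (1997), 1371–1376.

[Bi] A. Bielecki, Une remarque sur la méthode de Banach–Cacciopoli–Tikhonov dans la théorie des équations différentielles ordinaires, *Bull. Acad. Polon. Sci. Cl. III* 4 (1956), 261–264.

[BS] D. Bergemann and K. H. Schlag, Pricing without priors, *J. Eur. Econ. Assoc.* 6 (2008), 560–569.

[BSc] D. C. Biles and E. Schechter, Solvability of a finite or infinite system of discontinuous quasimonotone differential equations, *Proc. Amer. Math. Soc.* 128 (2000), 3349–3360.

[KM] R. Kumar and O. Mouchtaki, Prior-independent bidding strategies for first-price auctions, arXiv:2502.09907 (2025).

[KS] B. Kasberger and K. H. Schlag, Robust bidding in first-price auctions: How to bid without knowing what others are doing, *Management Science* 70 (2024), 4219–4235.

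[Rü] L. Rüschendorf, On the distributional transform, Sklar's theorem, and the empirical copula process, *J. Statist. Plann. Inference* 139 (2009), 3921–3927.
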